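\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Int}{int}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Connectedness-Preserving Bijections of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a bijection between manifolds that sends connected sets to connected sets has to be a homeomorphism.
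For connected smooth manifolds $M$ and $N$ of dimensions $m\geq1$ and $n\geq2$, a bijection $M\to N$ of this kind that is not a homeomorphism exists if and only if $m<n$, or $m=n$ and $M$ is not closed.
In particular, Wong's question about the inverse of such a bijection has a positive answer for closed manifolds of every dimension, and a negative answer for all other connected smooth manifolds of dimension at least two.
We also prove that a connectedness-preserving injection between manifolds of the same dimension is always an open embedding on a dense open set.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

An injective function $\R\to\R$ with the intermediate value property is monotone, and therefore continuous.
The hypothesis of this exercise makes sense for arbitrary spaces:

\begin{definition}
A map $f\colon X\to Y$ between topological spaces is \emph{Darboux} if $f(C)$ is connected for every connected subset $C\subseteq X$.
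\end{definition}

Khanfir and Seguin \cite{KS} study how much of the circle is encoded in its connected subsets.
They call a space with at least three points \emph{$2$-flimsy} if it is connected, no point disconnects it, and every pair of points does.
They classify the compact $2$-flimsy spaces, and they show that the families of connected sets of two $2$-flimsy structures on the same set are never strictly nested \cite[Corollary~3.17]{KS}.
In other words, a Darboux bijection between $2$-flimsy spaces has a Darboux inverse.
This article is about what becomes of that rigidity in higher dimensions.

A bijection between manifolds that is Darboux in both directions is a homeomorphism, by work of Tanaka \cite{Tan} and of Pervin and Levine \cite{PL}.
In 2016, Wong \cite{Won} asked whether one direction is enough: does every Darboux bijection of $\R^n$ have a Darboux inverse?
The closest earlier work is that of I.~Banakh and T.~Banakh \cite{BB}, who considered compact domains.
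They proved that Darboux injections are continuous when they go from a metrizable continuum to a $1$-manifold, from a closed surface to a surface, or from a closed $3$-manifold to a $3$-manifold, in the last case under an additional hypothesis on the domain that holds for $\bbS^3$.
Their theorems do not cover the $3$-torus or any target of dimension at least $4$.

\paragraph{Conventions.}
Manifolds are non-empty, Hausdorff and second-countable.
They are topological unless stated otherwise, and they may have a boundary.
A manifold is \emph{closed} if it is compact and has no boundary.
Cohomology is \v Cech cohomology with coefficients in $\Z/2\Z$.

\subsection{Main results}

Our main result settles the problem for all pairs of smooth manifolds.

\begin{theorem}[proved in Section~\ref{sn:final}]\label{thm:main}
Let $M$ be a connected smooth manifold of dimension $m\geq1$, and let $N$ be a connected manifold of dimension $n\geq2$.
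The following assertions are equivalent.
\begin{enumerate}
\item There is a Darboux bijection $M\to N$ that is not a homeomorphism.
\item There is a discontinuous Borel Darboux bijection $M\to N$ whose inverse is not Darboux.
\item Either $m<n$, or $m=n$ and $M$ is not closed.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $M$ be a connected smooth manifold of dimension at least $2$.
Every Darboux bijection $M\to M$ has a Darboux inverse if and only if $M$ is closed.
\end{corollary}

Thus, for $n\geq2$, spheres and tori are rigid, whereas $\R^n$ and the cube $[0,1]^n$ are not.
Outside the closed case, the two manifolds need not resemble each other at all.
For example, there are Darboux bijections from the M\"obius band onto the plane and from a punctured lens space onto $\bbS^3$.

The rigid half of Theorem~\ref{thm:main} needs neither smoothness nor surjectivity, and the domain need not be a manifold:

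\begin{theorem}[proved in Section~\ref{sn:rigid}]\label{thm:rigid}
Let $n\geq1$, let $X$ be a compact metrizable space with $H^n(X)\neq0$, and let $N$ be a connected $n$-manifold.
Every Darboux injection $X\to N$ is a homeomorphism onto $N$.
\end{theorem}

For non-compact domains, the same argument isolates what can go wrong:

\begin{theorem}[proved in Section~\ref{sn:rigid}]\label{thm:proper}
Let $f\colon M\to N$ be a Darboux injection between connected $n$-manifolds, where $n\geq2$ and $M$ has no boundary.
If every point of $N$ has a neighborhood whose preimage is relatively compact, then $f$ is a homeomorphism onto $N$.
In particular, a Darboux bijection of $\R^n$ is a homeomorphism if and only if the preimage of every bounded set is bounded.
\end{theorem}

Finally, the counterexamples in equal dimensions can never be wild everywhere.
The following is a version of Brouwer's invariance of domain with no continuity or measurability hypothesis.

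\begin{theorem}[proved in Section~\ref{sn:generic}]\label{thm:generic}
Let $f\colon M\to N$ be a Darboux injection between manifolds of the same dimension $n\geq1$.
There is a dense open subset of $M$ on which $f$ is an open embedding.
\end{theorem}

Smoothness of the domain is used only for the existence part of Theorem~\ref{thm:main}.
We do not decide whether it can be dropped there.

\subsection{The methods and their origins}

Pulling back small spheres and arguing by induction on the dimension is the strategy of \cite{BB}.
The separating sets that arise can be very irregular, and one needs a class of spaces that is preserved at each step.
We use minimal carriers of cohomology classes, a classical tool from the theory of Cantor manifolds (cf.~\cite{HW}).
In Theorem~\ref{thm:generic}, the induction only yields small pieces of spheres, and a Baire category argument produces two such pieces that enclose a region.

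The counterexamples are obtained by cutting $M$ into cells and making each cell wander through $N$, in the manner of the lakes of Wada \cite{Yon}.
The verification that they are Darboux is a variant of the peripheral continuity of Hamilton \cite{Ham} and Stallings \cite{Sta}.
The author recalls, but has not been able to confirm, a recent announcement of a counterexample in $\R^n$ built from a thin tube.
No priority is therefore claimed for the case $M=N=\R^n$ of Theorem~\ref{thm:main}, or for the idea of using a tube.

\subsection{Outline}

Section~\ref{sn:prelim} collects elementary facts about Darboux maps, carriers and spheres.
In Section~\ref{sn:rigid}, we prove Theorems~\ref{thm:rigid} and~\ref{thm:proper}, starting from the theory of $2$-flimsy spaces in dimension one.
In Section~\ref{sn:generic}, we localize that proof to obtain Theorem~\ref{thm:generic}.
In Section~\ref{sn:flexible}, we construct the counterexamples and prove Theorem~\ref{thm:main}.

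\section{Preliminaries}\label{sn:prelim}

\subsection{Darboux maps and continua}

The restriction of a Darboux map to a subspace is Darboux.
We will use two other properties.

\begin{lemma}\label{lem:darboux}
Let $f\colon X\to Y$ be a Darboux map between metrizable spaces.
\begin{enumerate}
\item If $C\subseteq X$ is connected, then $f(\cl C)\subseteq\cl{f(C)}$.
Hence, if $F\subseteq Y$ is closed, every connected component of $f^{-1}(F)$ is closed in $X$.
\item If $S\subseteq Y$ and $f(X)\setminus S$ is disconnected, then $f^{-1}(S)$ contains a closed subset $L$ of $X$ such that $X\setminus L$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\cl C$, then $C\cup\{x\}$ is connected, and so is $f(C)\cup\{f(x)\}$.
This forces $f(x)\in\cl{f(C)}$, which proves (i).

For (ii), the set $X\setminus f^{-1}(S)$ is disconnected, because its image is.
It is thus the union of two non-empty separated sets.
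As $X$ is metrizable, these have disjoint open neighborhoods $V_1$ and $V_2$.
Take $L:=X\setminus(V_1\cup V_2)$.
\end{proof}

A \emph{continuum} is a non-empty compact connected metrizable space.
We use the following classical facts \cite[Chapters~V and~VI]{Nad} about a continuum $Z$ with more than one point.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $\Sigma\subseteq Z$ is closed and non-empty, the closure of every component of $Z\setminus\Sigma$ meets $\Sigma$.
\item\label{K2} Every non-empty open subset of $Z$ contains a continuum with more than one point.
\item\label{K3} If all points of $Z$, with at most two exceptions, disconnect $Z$, then $Z$ is an arc.
\end{enumerate}

\subsection{Carriers}

In this subsection, spaces are locally compact, separable and metrizable.
We write $H^*_c$ for cohomology with compact supports, which equals $H^*$ on compact spaces.
It has the following standard properties (see \cite{Bre}).
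\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $X=F_1\cup F_2$ with $F_1,F_2$ closed, there is an exact sequence
\[
H_c^{n-1}(F_1)\oplus H_c^{n-1}(F_2)\to H_c^{n-1}(F_1\cap F_2)\to H_c^n(X)\to H_c^n(F_1)\oplus H_c^n(F_2).
\]
\item\label{H2} For a chain $(F_\lambda)$ of closed subsets of $X$, we have $H_c^n(\bigcap_\lambda F_\lambda)=\varinjlim H_c^n(F_\lambda)$.
\item\label{H3} If $M$ is a connected $n$-manifold without boundary, then $H^n_c(M)\neq0$, and $H_c^n(F)=0$ for every proper closed subset $F$ of $M$.
\end{enumerate}

\begin{definition}
Let $n\geq1$.
A space $X$ is an \emph{$n$-carrier} if there is a non-zero class in $H^n_c(X)$ whose restriction to every proper closed subset is zero.
\end{definition}

By \ref{H3}, connected $n$-manifolds without boundary are $n$-carriers.

\begin{lemma}\label{lem:carrier}
Let $n\geq1$.
\begin{enumerate}
\item If $H^n_c(X)\neq0$, then some closed subset of $X$ is an $n$-carrier.
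\item An $n$-carrier is connected and has more than one point.
\item If $X$ is an $n$-carrier, $L\subseteq X$ is closed and $X\setminus L$ is disconnected, then $H_c^{n-1}(L)\neq0$.
\item No point disconnects a compact $1$-carrier.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-zero class in $H^n_c(X)$.
By \ref{H2} and Zorn's lemma, there is a minimal closed subset on which it does not vanish.
This proves (i).

Now let $X$ be an $n$-carrier, and suppose that $X\setminus L$ is the disjoint union of non-empty open sets $V_1$ and $V_2$.
The sets $F_i:=X\setminus V_i$ are proper closed subsets that cover $X$ and intersect in $L$.
By \ref{H1}, the map $H_c^{n-1}(L)\to H_c^n(X)$ is non-zero.
This gives (iii), and taking $L=\varnothing$ shows that $X$ is connected.
A point has no cohomology in positive degrees, so (ii) follows.
Finally, if $X$ is compact, $n=1$ and $L$ is a point, then $H^0(F_1)\to H^0(L)$ is onto.
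The map $H^0(L)\to H^1(X)$ is then zero, a contradiction that proves (iv).
\end{proof}

\subsection{Tame spheres}

Let $N$ be an $n$-manifold without boundary, with $n\geq2$.
A \emph{chart} is an open subset of $N$ homeomorphic to $\R^n$.
A \emph{tame sphere} in a chart $O$ is the image $S$ of the unit sphere under some homeomorphism $\R^n\to O$.
The complement $N\setminus S$ is the disjoint union of two non-empty open sets: the image of the open unit ball, and the rest.
We say that $S$ \emph{splits} a subset of $N$ if that subset meets both.

\begin{lemma}\label{lem:convex}
Assume that $N$ is connected.
Let $K\subseteq\R^n$ be non-empty, compact and convex, and let $\varphi$ be an open embedding into $N$ of an open neighborhood of $K$.
Then $N\setminus\varphi(K)$ is non-empty and connected.
\end{lemma}

\begin{proof}
Let $W$ be an open $\varepsilon$-neighborhood of $K$ on which $\varphi$ is defined.
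The points at a given distance $r\in(0,\varepsilon)$ from $K$ form the boundary of a convex body, which is connected as $n\geq2$.
A segment normal to $K$ meets all these boundaries, so $W\setminus K$ is connected.
Suppose that $N\setminus\varphi(K)$ is the disjoint union of open sets $V_1$ and $V_2$, with $\varphi(W\setminus K)\subseteq V_1$.
Then $V_1\cup\varphi(K)$ and $V_2$ are disjoint open sets covering $N$, so $V_2$ is empty.
\end{proof}

\begin{lemma}\label{lem:filling}
Let $Y\subseteq N$ be connected with more than one point, let $O$ be a chart meeting $Y$, and let $g$ be a map from $Y$ to a topological space.
Assume that every tame sphere in $O$ that splits $Y$ is contained in $Y$, and that the restriction of $g$ to it is continuous.
Then $O\subseteq Y$, and $g$ is continuous on $O$.
\end{lemma}

\begin{proof}
Identify $O$ with $\R^n$.
Since $Y$ has no isolated point, there are two distinct points $a,b\in Y\cap O$.
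Let $w\in O\setminus\{a,b\}$.
The functions
\[
c\mapsto|c-a|^2-|c-w|^2\qquad\text{and}\qquad c\mapsto|c-b|^2-|c-w|^2
\]
are affine, non-constant, and vanish on different hyperplanes.
They therefore have strictly opposite signs at some point $c$.
The round sphere centered at $c$ and passing through $w$ then splits $Y$, so $w\in Y$.
Hence $O\subseteq Y$, and every tame sphere in $O$ splits $Y$.

To prove that $g$ is continuous at a point of $O$, which we take as the origin, it suffices to show that every sequence of non-zero points $y_j\to0$ has a subsequence lying on a tame sphere through $0$.
Passing to a subsequence and permuting the coordinates, we can write $y_j=(t_j,v_j)\in\R\times\R^{n-1}$ with the $t_j$ non-zero and pairwise distinct.
By Tietze's theorem, there is a continuous map $v\colon\R\to\R^{n-1}$ with $v(0)=0$ and $v(t_j)=v_j$.
Choose $R\geq\sup|t_j|$.
The homeomorphism $(t,w)\mapsto(t,w+v(t))$ sends the boundary of the box $[-R,R]\times[0,1]^{n-1}$ to a tame sphere containing $0$ and all the $y_j$.
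\end{proof}

The next lemma drives both of our inductions.

\begin{lemma}\label{lem:sphere}
Let $f\colon X\to N$ be a Darboux injection defined on an $n$-carrier, and let $S$ be a tame sphere splitting $f(X)$.
Then $f^{-1}(S)$ contains an $(n-1)$-carrier that is closed in $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:darboux}(ii), $f^{-1}(S)$ contains a closed set that disconnects $X$.
Apply Lemma~\ref{lem:carrier}(iii), and then Lemma~\ref{lem:carrier}(i).
\end{proof}

\section{Rigidity}\label{sn:rigid}

In this section, we prove Theorems~\ref{thm:rigid} and~\ref{thm:proper}.
The induction starts with the circle.

\begin{proposition}\label{prop:circle}
Every Darboux injection $f$ from a compact $1$-carrier $X$ to a connected $1$-manifold $N$ is a homeomorphism onto $N$.
\end{proposition}

\begin{proof}
Embed $N$ in $\bbS^1$.
By Lemma~\ref{lem:carrier}, the set $f(X)$ is connected, has more than one point, and is not disconnected by any point.
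Hence $f(X)=N=\bbS^1$.
For distinct $x,y\in X$, the set $X\setminus\{x,y\}$ is disconnected, because its image is.
Thus $X$ is $2$-flimsy.

In a $2$-flimsy space, the complement of two distinct points has exactly two components, and both are open \cite[Proposition~3.5 and Lemma~4.2]{KS}.
The images of the two components of $X\setminus\{x,y\}$ are connected and cover $\bbS^1\setminus\{f(x),f(y)\}$.
They are therefore the two open arcs between $f(x)$ and $f(y)$.
So preimages of such arcs are open, and $f$ is a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

\begin{proposition}\label{prop:step}
Let $n\geq2$, and assume that Theorem~\ref{thm:rigid} holds in dimension $n-1$.
Let $f$ be a Darboux injection from an $n$-carrier $X$ to a connected $n$-manifold $N$.
If every point of $N$ has a neighborhood whose preimage is relatively compact, then $f$ is a homeomorphism onto $N$.
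\end{proposition}

\begin{proof}
Attaching an open collar to $\partial N$ embeds $N$ as a closed subset of a connected manifold without boundary.
This preserves the hypotheses, so we may assume that $\partial N=\varnothing$.
Let $g\colon f(X)\to X$ be the inverse of $f$.

Let $O$ be a chart whose preimage is non-empty and relatively compact, and let $S$ be a tame sphere in $O$ that splits $f(X)$.
The $(n-1)$-carrier $L\subseteq f^{-1}(S)$ given by Lemma~\ref{lem:sphere} is closed in $X$, hence compact.
By Theorem~\ref{thm:rigid} in dimension $n-1$, the map $f$ sends $L$ homeomorphically onto $S$.
Thus $S\subseteq f(X)$, and $g$ is continuous on $S$.
By Lemma~\ref{lem:filling}, we have $O\subseteq f(X)$, and $g$ is continuous on $O$.

Every point in the closure of $f(X)$ belongs to such a chart, so $f(X)$ is open and closed.
Hence $f(X)=N$, and $g$ is continuous.

It remains to show that $f$ is continuous.
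Let $D$ be a closed round ball in a chart, with boundary $S$.
The set $g(S)$ is compact, so $X\setminus g(S)$ is open.
This open set is disconnected, because its image $N\setminus S$ is.
On the other hand, it is the union of $g(D\setminus S)$ and $g(N\setminus D)$, which are connected by Lemma~\ref{lem:convex} and the continuity of $g$.
These two sets are therefore its components, and both are open.
So $f^{-1}(D\setminus S)$ is open, and the sets $D\setminus S$ form a base of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We argue by induction on $n$.
By Lemma~\ref{lem:carrier}(i), $X$ contains a compact $n$-carrier $X'$.
Proposition~\ref{prop:circle} (if $n=1$) or Proposition~\ref{prop:step} (if $n\geq2$) shows that the injection maps $X'$ homeomorphically onto $N$.
By injectivity, $X'=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The manifold $M$ is an $n$-carrier, so Proposition~\ref{prop:step} applies.
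For the converse in the last assertion, a homeomorphism of $\R^n$ has compact preimages of compact sets.
\end{proof}

\begin{corollary}\label{cor:dimension}
If $m>n\geq1$, there is no Darboux injection from an $m$-manifold to a connected $n$-manifold.
\end{corollary}

\begin{proof}
An $m$-manifold contains a copy of $\bbS^n$ as a proper subset.
By Theorem~\ref{thm:rigid}, this copy would already be mapped onto the target.
\end{proof}

\section{Invariance of domain on a dense open set}\label{sn:generic}

Theorem~\ref{thm:generic} will follow from the next proposition, whose form is suited to induction.

\begin{proposition}\label{prop:patch}
Let $n\geq1$, let $f$ be a Darboux injection from a compact metrizable space $Z$ to an $n$-manifold $N$, and let $U\subseteq Z$ be a subspace that is an $n$-carrier.
Then $f(U)$ contains a non-empty open subset of $N$ on which $f^{-1}$ is continuous.
\end{proposition}

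\begin{proof}
Replacing $Z$ by $\cl U$, we assume that $Z$ is a continuum.
The set $U$ is then dense and locally compact, hence open, and $A:=Z\setminus U$ is closed.
We may also assume that $N$ is connected and, after attaching a collar, that it has no boundary.
We argue by induction on $n$.

\medskip\noindent\emph{The case $n=1$.}
By \ref{K2}, $U$ contains a continuum $K\neq Z$ with more than one point.
Its image is a proper connected subset of $N$, that is, an interval.
Every point of $K$ mapped to the interior of this interval disconnects $K$, so $K$ is an arc by \ref{K3}.
An injection from an arc to an interval with the intermediate value property is monotone and continuous.
The interior of $f(K)$ is thus the required open set.

\medskip
From now on, let $n\geq2$.
Choose a chart, identified with $\R^n$, such that $f(U)$ contains the origin and a point of norm greater than $2$.
Let $\mathcal U$ be the set of continuous functions $u\colon\bbS^{n-1}\to(0,2)$, which is open in the Banach space $C(\bbS^{n-1})$.
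Fix a countable family of proper closed spherical caps whose interiors form a base of $\bbS^{n-1}$.
For $u\in\mathcal U$ and $B\subseteq\bbS^{n-1}$, write
\[
\Gamma(u,B):=\{u(\theta)\theta\mid\theta\in B\}.
\]

\medskip\noindent\emph{Step 1: every sphere contains a good piece.}
Let $u\in\mathcal U$.
The set $S:=\Gamma(u,\bbS^{n-1})$ is a tame sphere splitting $f(U)$.
By Lemma~\ref{lem:sphere}, $U\cap f^{-1}(S)$ contains an $(n-1)$-carrier $L$, and $f(\cl L)\subseteq S$ by Lemma~\ref{lem:darboux}(i).
Applying the induction hypothesis to the restriction $\cl L\to S$, we find a cap $B_u$ in our family such that $\Gamma(u,B_u)\subseteq f(U)$ and $f^{-1}$ is continuous on $\Gamma(u,B_u)$.
In particular,
\[
\Delta_u:=f^{-1}\bigl(\Gamma(u,B_u)\bigr)
\]
is a continuum contained in $U$.

For $j\geq1$, consider the preimage under $f$ of the closed $1/j$-neighborhood of $\Gamma(u,B_u)$ in the chart, and let $Q_{u,j}$ be its component containing $\Delta_u$.
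The sets $Q_{u,j}$ are compact by Lemma~\ref{lem:darboux}(i).
They decrease with $j$, and their intersection is $\Delta_u$.
As $\Delta_u$ misses $A$, there is an integer $j_u$ such that
\begin{equation}\label{eq:miss}
Q_{u,j_u}\cap A=\varnothing.
\end{equation}

\medskip\noindent\emph{Step 2: two good pieces enclose a region.}
The pair $(B_u,j_u)$ takes only countably many values.
By the Baire category theorem, there are a pair $(B,j)$ and an open ball $\mathcal V\subseteq\mathcal U$ of diameter less than $1/j$ such that
\[
\mathcal D:=\{u\in\mathcal V\mid (B_u,j_u)=(B,j)\}
\]
is dense in $\mathcal V$.
Let $\theta_0$ be the center of $B$.
The conditions ``$u(\theta_0)<v(\theta_0)$, and $u>v$ on $\partial B$'' define a non-empty open subset of $\mathcal V\times\mathcal V$.
We may therefore fix $u,v\in\mathcal D$ satisfying them.
Set
\[
W:=\{r\theta\mid\theta\in B,\ u(\theta)<r<v(\theta)\}.
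\]
This set is open.
It is disjoint from $\Gamma(u,B)\cup\Gamma(v,B)$, and its frontier lies in this union.
Its closure lies within distance $1/j$ of $\Gamma(u,B)$, and also within distance $1/j$ of $\Gamma(v,B)$.
Moreover, $W$ meets $f(U)$: by density, some $w\in\mathcal D$ satisfies $u(\theta_0)<w(\theta_0)<v(\theta_0)$, and then $w(\theta_0)\theta_0\in W\cap f(U)$.

\medskip\noindent\emph{Step 3: the closure of a connected subset of $f^{-1}(W)$ misses $A$.}
Let $C\subseteq f^{-1}(W)$ be non-empty and connected, and let $Q$ be the component of $Z\setminus(\Delta_u\cup\Delta_v)$ containing $C$.
The connected set $f(Q)$ meets $W$ and avoids its frontier, so $f(Q)\subseteq W$.
By Lemma~\ref{lem:darboux}(i), we get $f(\cl Q)\subseteq\cl W$.
By \ref{K1}, the continuum $\cl Q$ meets $\Delta_u$ or $\Delta_v$.
It is therefore contained in $Q_{u,j}$ or in $Q_{v,j}$, and it misses $A$ by \eqref{eq:miss}.

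\medskip\noindent\emph{Step 4: conclusion.}
Let $O\subseteq W$ be an open ball meeting $f(U)$, and let $S$ be a tame sphere in $O$ that splits $f(U)$.
By Lemma~\ref{lem:sphere}, $f^{-1}(S)$ contains an $(n-1)$-carrier $L$ that is closed in $U$.
Since $L$ is connected, Step~3 shows that $\cl L\subseteq U$, so $L$ is compact.
By Theorem~\ref{thm:rigid}, $f$ maps $L$ homeomorphically onto $S$.
Lemma~\ref{lem:filling} now shows that $O\subseteq f(U)$ and that $f^{-1}$ is continuous on $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $Z$ be a closed round ball in a chart of the interior of $M$, and let $U$ be the interior of $Z$.
By Proposition~\ref{prop:patch}, there is a non-empty open subset $O$ of the interior of $N$ on which $f^{-1}$ is defined, continuous, and takes values in $U$.
By Brouwer's invariance of domain, $f^{-1}(O)$ is open and $f$ maps it homeomorphically onto $O$.
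As $Z$ varies, the union of these sets $f^{-1}(O)$ is a dense open subset of $M$.
On this subset, $f$ is injective, continuous and open.
\end{proof}

\section{Darboux bijections that are not homeomorphisms}\label{sn:flexible}

In this section, $N$ is a connected manifold of dimension $n\geq2$, and $N^\circ$ denotes its interior.

\subsection{Strategy}

We cut the domain into cells and map each cell continuously into $N$.
Each cell is exhausted by closed sets, whose frontiers we call \emph{necks}.
A connected set that leaves a cell has to cross all its late necks.
We make the images of these necks tiny, and arrange that they come back arbitrarily near every point where the rest of the connected set could be sent.
Connectedness is then preserved wherever the lower-dimensional cells go.
The points of $N$ that remain uncovered are assigned to a Cantor set.

To reach all those points, the part of a cell that has been placed at a finite stage must not separate $N$, and it must be possible to move its neck freely.
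This is easy for cells of dimension less than $n$.
For an $n$-dimensional cell, we use necks that are discs rather than spheres, and such necks exist when the domain has a boundary or an end.

\subsection{Wandering tubes and sheets}

Let $B_r$ be the closed ball of radius $r$ in $\R^{n-1}$, centered at the origin.
We consider two \emph{models} in $\R^n=\R^{n-1}\times\R$, each with an exhaustion by compact convex sets $K_k$ and with \emph{necks} $F_k\subseteq K_k$, for integers $k\geq1$:
\begin{itemize}
\item the \emph{tube} $T:=B_1\times[0,\infty)$, with $K_k:=B_1\times[0,k]$ and $F_k:=B_1\times\{k\}$;
\item the \emph{sheet} $\R^{n-1}\times\{0\}$, with $K_k:=B_k\times\{0\}$ and $F_k:=\partial B_k\times\{0\}$.
\end{itemize}
In both cases, $K_k\setminus F_k$ is open in the model.

\begin{lemma}\label{lem:model}
For either model and any open neighborhood $\Omega$ of $K_k$ in $\R^n$, there is a homeomorphism $h$ of $\R^n$ such that $h$ is the identity on $K_k$, $h(K_{k+1})\subseteq\Omega$, and $h(F_{k+1})$ lies in a convex open subset of $\Omega\setminus K_k$.
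\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and let $\eta$ be an increasing homeomorphism of $\R$ that is the identity on $(-\infty,k]$ and sends $k+1$ to $k+\delta$.
For the tube, take $h(x,t):=(x,\eta(t))$.
For the sheet, take
\[
h(x,t):=\Bigl(\eta(|x|)\frac{x}{|x|},\ t+\delta\max(0,|x|-k)\Bigr),
\]
with $h(0,t):=(0,t)$.
Then $h(F_{k+1})$ lies in $B_1\times\{k+\delta\}$ or in $B_{k+\delta}\times\{\delta\}$, respectively.
For small $\delta$, these are compact convex subsets of $\Omega\setminus K_k$, and $h(K_{k+1})\subseteq\Omega$.
\end{proof}

\begin{proposition}\label{prop:wander}
There are continuous injections $\varphi_0$ from the tube to $N$ and $\varphi_1,\varphi_2,\dots$ from the sheet to $N$, with pairwise disjoint images, that have the following property, where $W_0:=\varphi_0(\Int T)$:
\begin{equation}\label{eq:wander}
\text{if $O\subseteq N$ is open and $O\not\subseteq W_0$, then for each $i$ we have $\varphi_i(F_k)\subseteq O$ for infinitely many $k$.}
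\end{equation}
The same holds with $\varphi_0$ omitted and $W_0:=\varnothing$.
\end{proposition}

\begin{proof}
We first record a pushing principle.
Let $G$ be a connected $n$-manifold without boundary, let $F$ be a compact subset of a chart of $G$, and let $O\subseteq G$ be open and non-empty.
Then some compactly supported homeomorphism of $G$ maps $F$ into $O$.
Indeed, by homogeneity, one such homeomorphism $\theta_1$ sends the origin of the chart into $O$.
A radial one then shrinks $F$ into $\theta_1^{-1}(O)$, and we compose the two.

Fix a countable base of $N$, and list the pairs $(i,O)$, with $O$ in this base, so that each pair occurs infinitely often.
At each stage of the construction, finitely many indices $i$ are \emph{active}.
For each of them, we have an integer $k_i\geq1$ and an open embedding $\varphi_i\colon\Omega_i\to N^\circ$ of an open neighborhood of the set $K_{k_i}$ of the corresponding model.
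The compact sets $D_i:=\varphi_i(K_{k_i})$ are pairwise disjoint.
Shrinking $\Omega_i$, we always assume that $\varphi_i(\Omega_i)$ misses $D_{i'}$ for $i'\neq i$.
By repeated use of Lemma~\ref{lem:convex}, the open set
\[
G:=N^\circ\setminus\bigcup_iD_i
\]
is non-empty and connected.

We treat a pair $(i,O)$ as follows.
If $i$ is not active yet, we activate it with $k_i:=1$ and any open embedding $\varphi_i\colon\R^n\to G$, and we update $G$.
Let $k:=k_i$, and let $h$ be given by Lemma~\ref{lem:model} for $\Omega_i$.
The set $\varphi_i(h(F_{k+1}))$ is a compact subset of a chart of $G$.
If $O$ meets $G$, let $\theta$ be a homeomorphism of $N^\circ$, compactly supported in $G$, that maps this set into $O$.
Otherwise, let $\theta$ be the identity.
Replace $\varphi_i$ by $\theta\circ\varphi_i\circ h$, defined on $h^{-1}(\Omega_i)$, and replace $k_i$ by $k+1$.
The new map agrees with the old one on $K_k$.
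The new set $D_i$ still misses the other sets $D_{i'}$, because $\theta$ fixes them.

In the limit, each $\varphi_i$ is defined on its whole model.
These maps are injective and have disjoint images.
They are continuous, since the open sets $K_k\setminus F_k$ cover the model.

It suffices to check \eqref{eq:wander} for a basic open set $O\not\subseteq W_0$, and for that it suffices to show that $O$ meets $G$ at every stage.
Suppose that $O\cap N^\circ\subseteq\bigcup_iD_i$ at some stage.
For $i\geq1$, the set $D_i$ is closed and nowhere dense, and $N^\circ$ is dense in $N$.
It follows that the index $0$ is active and that $O\subseteq D_0$.
As $O$ is open and the current map $\varphi_0$ is an open embedding, we get $O\subseteq\varphi_0(\Int K_{k_0})\subseteq W_0$, a contradiction.
The argument without the tube is the same.
\end{proof}

\subsection{Cutting the domain}

The following lemma combines standard constructions.
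Smooth manifolds admit locally finite triangulations in which the boundary is a subcomplex \cite[Theorem~10.6]{Mun}.

\begin{lemma}\label{lem:cut}
Let $M$ be a connected smooth $n$-manifold that is not closed.
There are a triangulated $n$-manifold $M'$ and an open subset $E\subseteq M'$ such that:
\begin{enumerate}
\item $M$ is homeomorphic either to $M'$ or to its interior;
\item $E$ is homeomorphic to the tube $T$;
\item $M'\setminus E$ is a subcomplex of dimension at most $n-1$, and contains an open edge lying in the interior of $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial M\neq\varnothing$, let $M':=M$.
Otherwise, $M$ is not compact and contains a properly embedded smooth ray.
A closed tubular neighborhood of this ray, with its corners rounded, is a closed subset of $M$ diffeomorphic to $\R^{n-1}\times[0,\infty)$, with frontier $\R^{n-1}\times\{0\}$.
Let $M'$ be obtained from $M$ by deleting $\R^{n-1}\times(1,\infty)$.
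Stretching $[0,1)$ onto $[0,\infty)$ shows that the interior of $M'$ is homeomorphic to $M$.
In both cases, $M'$ is a connected smooth manifold with non-empty boundary.
Triangulate it so that some vertex lies in its interior.

The dual graph has the $n$-simplices as vertices and the interior $(n-1)$-simplices as edges.
It is connected, so we can choose a spanning tree.
List the $n$-simplices as $\sigma_0,\sigma_1,\dots$ in such a way that $\sigma_0$ has a facet $\tau_0$ in $\partial M'$, and each $\sigma_j$ with $j\geq1$ is joined to an earlier simplex by a facet $\tau_j$ belonging to the tree.
Denoting open simplices by a small circle, put
\[
E_j:=\bigcup_{i\leq j}(\sigma_i^\circ\cup\tau_i^\circ)\qquad\text{and}\qquad E:=\bigcup_jE_j.
\]
The complement of $E$ is a subcomplex of dimension at most $n-1$.
It contains an edge at the interior vertex.
This is clear if $n\geq3$, and if $n=2$ the edges at that vertex form a cycle of the dual graph, so they do not all belong to the tree.
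This proves (iii).

The spaces $E_0$ and $T$ are both homeomorphic to a closed half-space.
For every compact set $L\subseteq E_{j-1}$, there is a homeomorphism $s_j\colon E_{j-1}\to E_j$ that is the identity on $L$.
To obtain it, take a cone over $\tau_j$ inside the earlier simplex, thin enough to miss $L$, and stretch it onto its union with $\sigma_j$ while fixing its lateral faces.
If the list is finite, this proves (ii).
Otherwise, choose the compact sets $L$ successively, so large that the maps $s_j\circ\dots\circ s_1$ are eventually independent of $j$ on every compact subset of $E_0$, and their inverses are eventually independent of $j$ on every compact subset of $E$.
The limit is a homeomorphism $E_0\to E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sn:final}

The implication (ii)$\Rightarrow$(i) is clear.
The implication (i)$\Rightarrow$(iii) follows from Corollary~\ref{cor:dimension} and Theorem~\ref{thm:rigid}, since $H^n(M)\neq0$ for a closed $n$-manifold $M$.
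We now assume (iii) and prove (ii).

\paragraph{The cells.}
If $m<n$, triangulate $M$ and partition it into open simplices.
If $m=n$, use Lemma~\ref{lem:cut} to view $M$ as $M'$ or as its interior, and partition it into $E\cap M$ and those open simplices of $M'\setminus E$ that lie in $M$.
In both cases, one of the parts is an open edge.
Choose a Cantor set $P$ in that edge, and replace the edge by the components of the complement of $P$ in it.
We have partitioned $M\setminus P$ into countably many sets, which we call \emph{cells}.

We identify each cell with a subset of a model.
The cell $E\cap M$, when present, is identified with $T$ or with $\Int T$.
Any other cell has some dimension $d\leq n-1$, and is identified with a $d$-dimensional linear subspace of the sheet.
For every cell $e$ and every $k$,
\begin{equation}\label{eq:cells}
e\cap K_k\text{ is closed in }M,\qquad\text{and}\qquad e\cap(K_k\setminus F_k)\text{ is open in }e.
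\end{equation}
Indeed, $e\cap K_k$ is either compact or the trace on $M$ of a compact subset of $M'$.

\paragraph{The map.}
Apply Proposition~\ref{prop:wander}, with the tube if $m=n$ and without it if $m<n$.
Define $f$ to be $\varphi_0$ on $E\cap M$ (if $m=n$), and use a different map $\varphi_i$ with $i\geq2$ on each of the other cells.
Then $f$ is injective on $M\setminus P$ and continuous on each cell.
If $m=n$, we have $W_0\subseteq f(E\cap M)$.

The set $\Lambda:=N\setminus f(M\setminus P)$ is Borel, because the cells are $\sigma$-compact.
It is uncountable, because it contains the image $Y_1$ of the unused map $\varphi_1$.
Any two uncountable Borel subsets of Polish spaces are Borel isomorphic \cite[Theorem~15.6]{Kec}, so we can define $f$ on $P$ to be a Borel bijection onto $\Lambda$.
The resulting map $f\colon M\to N$ is a Borel bijection.

\paragraph{The map $f$ is Darboux.}
Let $C\subseteq M$ be connected, with more than one point.
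The union of $P$ and of the vertices is totally disconnected, so $C$ meets a cell of positive dimension.
Among the cells that meet $C$, let $e$ be one of largest dimension $d$.
Then $C\cap e$ is open in $C$: either $e=E\cap M$ is open in $M$, or $C$ lies in the $d$-skeleton, in which $e$ is open.
If $C\subseteq e$, then $f(C)$ is connected by continuity.
We therefore assume that $C\setminus e\neq\varnothing$.

Let $O_1$ and $O_2$ be disjoint open subsets of $N$ covering $f(C)$.
We claim that
\begin{equation}\label{eq:claim}
\text{if $f(C\setminus e)$ meets $O_1$, then $f(C\cap e)\subseteq O_1$.}
\end{equation}
Let $z\in C\setminus e$ with $f(z)\in O_1$.
We have $f(z)\notin W_0$: this is trivial if $m<n$, and if $m=n$ it holds because $z\notin E$, by the choice of $e$.
Thus, by \eqref{eq:wander}, we have $f(e\cap F_k)\subseteq O_1$ for infinitely many $k$.
For such a $k$, consider
\[
A_k:=\{x\in C\cap e\cap K_k\mid f(x)\notin O_1\}
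=\{x\in C\cap e\cap(K_k\setminus F_k)\mid f(x)\in O_2\}.
\]
Recall that $f$ is continuous on $e$.
By \eqref{eq:cells}, the first description shows that $A_k$ is closed in $C$.
Since $C\cap e$ is open in $C$, the second shows that $A_k$ is open in $C$.
As $C$ is connected and $z\notin A_k$, the set $A_k$ is empty.
This holds for arbitrarily large $k$, which proves \eqref{eq:claim}.

The same claim holds with $O_2$ in place of $O_1$.
Since $C\cap e$ and $C\setminus e$ are both non-empty, it follows that $f(C)$ lies in $O_1$ or in $O_2$.
In a metrizable space, separated sets have disjoint open neighborhoods, so $f(C)$ is connected.

\paragraph{The map $f$ is discontinuous and its inverse is not Darboux.}
The set $Y_1$ is connected and infinite, while $f^{-1}(Y_1)$ is contained in the Cantor set $P$.
Hence $f^{-1}$ is not Darboux.

Finally, let $J$ be a one-dimensional cell whose two endpoints belong to $P$.
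By \eqref{eq:wander}, every open set that meets $Y_1$ also meets $f(J)$.
So $\cl{f(J)}\setminus f(J)$ contains the infinite set $Y_1$.
If $f$ were continuous, then $\cl{f(J)}=f(\cl J)$ would have only two points outside $f(J)$.
Thus $f$ is discontinuous, and the proof is complete.
\qed

\end{document}
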